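\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\ep}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\id}{\mathrm{id}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\YD}{{}_H^H\mathcal{YD}}

\begin{document}
\title{Extending lazy 2-cocycles to a Radford biproduct\\ by means of one coalgebra map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Cuadra and Panaite on extending (lazy) 2-cocycles from a Hopf algebra $B$ in $\YD$ to the Radford biproduct $B\times H$. It rests on the fact that the multiplication of $B\times H$ factors through a coalgebra map onto $(B\ot B)\times H$. We also give a direct proof of their theorem on lifting projective representations.
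\end{abstract}

\section*{Introduction}

Let $m$ be the multiplication of a Hopf algebra $H$. A left 2-cocycle $\sigma:H\ot H\to k$ is {\it lazy} when it commutes with $m$ under convolution:
\[
\sigma*m=m*\sigma .
\]
The normalized invertible lazy 2-cocycles form a group, and its quotient by the lazy coboundaries is the group $H^2_L(H)$ introduced in \cite{sch02} and studied in \cite{bc}. The same definitions make sense for a Hopf algebra $B$ in the Yetter-Drinfeld category $\YD$. Cuadra and Panaite proved in \cite[Theorem 4.4]{cp} that 2-cocycles on $B$ extend to the Radford biproduct $A=B\times H$, and that the extension respects crossed products, convolution, laziness and coboundaries. It therefore induces a group morphism $H^2_L(B)\to H^2_L(A)$. Our main purpose is to give a simpler proof of this theorem.

The proof in \cite{cp} checks these properties one at a time, in five separate calculations in Sweedler notation, and leaves a sixth to the reader. The closest later work known to us is that of Grunenfelder \cite[Lemma 1.1]{gru}, who pulls forms back along a family of coalgebra maps $\psi_n:A^{\ot n}\to B^{\ot n}$ compatible with the face maps. This accounts for the cocycle identity, convolution and coboundaries, and we use the same idea of pulling back along a coalgebra map. (Related correspondences of cocycles appear in \cite{abm}, \cite{hw}.) However, the multiplication of $A$ does not factor through $\psi_2$. So that argument gives neither the identification of the crossed products nor the two statements on laziness.

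Our observation is that one should keep the factor $H$ which $\psi_2$ discards. The multiplication of $A$ does factor through a coalgebra map
\[
q:A\ot A\to (B\ot B)\times H,\qquad \psi_2=(\id\ot\ep)q .
\]
With $q$ one can extend $B$-valued maps as well as forms, and the extension of $m_B$ is $m_A$. The extension respects convolution with colinear forms on either side, so the equation $\sigma*m=m*\sigma$ is simply carried from $B$ to $A$. The other assertions come from the same rule, and the family $(\psi_n)$ is not needed. The map $q$ itself is not new: it comes from the identification $A\ot_HA\cong(B\ot B)\times H$ given by the monoidal equivalence between Hopf bimodules and Yetter-Drinfeld modules \cite{sch94}. We check the one property we need in three lines, without that equivalence.

Section \ref{sec1} fixes the definitions, and Section \ref{sec2} contains the whole proof. In Section \ref{sec3}, which is independent of Section \ref{sec2}, we treat the only other theorem of \cite{cp}, on lifting projective representations. No result of \cite{cp} or \cite{gru} is used.

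\section{Preliminaries}\label{sec1}

We work over a field $k$ and write $\Delta(x)=x_1\ot x_2$. If $C$ is a coalgebra, $\varphi:C\to k$ a linear form and $F$ a linear map defined on $C$, then
\[
(\varphi*F)(x)=\varphi(x_1)F(x_2),\qquad (F*\varphi)(x)=F(x_1)\varphi(x_2).
\]

Let $(H,B)$ be a {\it Hopf admissible pair}, that is, $H$ is a Hopf algebra and $B$ is a Hopf algebra in $\YD$. The action is written $h\cdot b$, the coaction $b^{(-1)}\ot b^{(0)}$, and the iterated coaction $b^{(-2)}\ot b^{(-1)}\ot b^{(0)}$. The Yetter-Drinfeld condition is
\begin{equation}\label{yd}
(h_1\cdot b)^{(-1)}h_2\ot(h_1\cdot b)^{(0)}=h_1b^{(-1)}\ot h_2\cdot b^{(0)} .
\end{equation}
The space $B\ot B$ is a coalgebra in $\YD$, with diagonal action and coaction and with
\begin{equation}\label{bb}
\Delta(b\ot c)=(b_1\ot b_2^{(-1)}\cdot c_1)\ot(b_2^{(0)}\ot c_2).
\end{equation}
For a coalgebra $C$ in $\YD$, the smash coproduct $C\times H$ is $C\ot H$ with counit $\ep\ot\ep$ and
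\begin{equation}\label{cosmash}
\Delta(x\times h)=(x_1\times x_2^{(-1)}h_1)\ot(x_2^{(0)}\times h_2).
\end{equation}
The Radford biproduct \cite{rad} is the ordinary Hopf algebra $A=B\times H$ with this coalgebra structure and with the multiplication of the smash product $B\#H$:
\[
(b\times h)(c\times g)=b(h_1\cdot c)\times h_2g .
\]

Let $R$ be either an ordinary Hopf algebra or $B$, with multiplication $m$. When $R=B$, the forms below are required to be morphisms in $\YD$, and convolution on $B\ot B$ refers to \eqref{bb}. A form $\sigma:R\ot R\to k$ is {\it normalized} if $\sigma(1,-)=\sigma(-,1)=\ep$, and {\it lazy} if $\sigma*m=m*\sigma$. It is a {\it left 2-cocycle} if the product $\mu=\sigma*m$ satisfies
\begin{equation}\label{coc}
\sigma(\mu(a,b),c)=\sigma(a,\mu(b,c)),\qquad\forall\;a,b,c\in R .
\end{equation}
We write ${}_\sigma R$ for $R$ with the product $\mu$. A form $\gamma:R\to k$ is {\it normalized} if $\gamma(1)=1$, and {\it lazy} if $\gamma*\id=\id*\gamma$. For convolution invertible $\gamma$ we put
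\[
D^1(\gamma)=(\gamma\ot\gamma)*(\gamma^{-1}\circ m).
\]
When written out, these are the definitions of \cite{cp}. Let $Reg^1_L(R)$ be the set of normalized invertible lazy forms on $R$, and $Z^2_L(R)$ the set of normalized invertible lazy 2-cocycles. Put $B^2_L(R)=D^1(Reg^1_L(R))$ and $H^2_L(R)=Z^2_L(R)/B^2_L(R)$.

For an ordinary Hopf algebra $R$ we use the following standard facts. A normalized left 2-cocycle makes ${}_\sigma R$ an associative algebra with unit $1$. The sets $Reg^1_L(R)$ and $Z^2_L(R)$ are groups under convolution, and $D^1$ is a group morphism from the first to the centre of the second \cite[Section 1]{bc}. The corresponding facts for $B$ will follow from our proof (Remark \ref{converse}).

\section{Transporting convolution to a Radford biproduct}\label{sec2}

We keep the pair $(H,B)$ and $A=B\times H$. The coalgebra $A\ot A$ is the ordinary tensor square.

\begin{lemma}\label{q}
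The following is a coalgebra map:
\[
q:A\ot A\to(B\ot B)\times H,\qquad q(b\times h,\,c\times g)=(b\ot h_1\cdot c)\times h_2g .
\]
\end{lemma}

\begin{proof}
It clearly preserves counits. We expand by \eqref{bb}, \eqref{cosmash} and the $H$-linearity of $\Delta_B$, and then apply \eqref{yd}:
\begin{align*}
&\Delta q(b\times h,\,c\times g)\\
&\ =\big((b_1\ot b_2^{(-2)}h_1\cdot c_1)\times b_2^{(-1)}(h_2\cdot c_2)^{(-1)}h_3g_1\big)\ot\big((b_2^{(0)}\ot(h_2\cdot c_2)^{(0)})\times h_4g_2\big)\\
&\ =\big((b_1\ot b_2^{(-2)}h_1\cdot c_1)\times b_2^{(-1)}h_2c_2^{(-1)}g_1\big)\ot\big((b_2^{(0)}\ot h_3\cdot c_2^{(0)})\times h_4g_2\big)\\
&\ =q(b_1\times b_2^{(-1)}h_1,\;c_1\times c_2^{(-1)}g_1)\ot q(b_2^{(0)}\times h_2,\;c_2^{(0)}\times g_2).\qedhere
\end{align*}
\end{proof}

Let $C$ be $B\ot B$ or $B$. In the second case let $q$ denote the identity map $A\to B\times H$. For linear maps $F:C\to B$ and $\varphi:C\to k$ define
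\[
F^\sharp=(F\ot\id_H)\circ q,\qquad \ov\varphi=(\varphi\ot\ep)\circ q .
\]
For $C=B\ot B$ this reads
\begin{equation}\label{explicit}
F^\sharp(b\times h,\,c\times g)=F(b,h_1\cdot c)\times h_2g,\qquad
\ov\varphi(b\times h,\,c\times g)=\varphi(b,h\cdot c)\ep(g),
\end{equation}
and for $C=B$ we have $\ov\varphi(b\times h)=\varphi(b)\ep(h)$. In particular
\[
m_B^\sharp=m_A,\qquad \id_B^\sharp=\id_A,\qquad \ov\ep=\ep .
\]

\begin{lemma}\label{key}
Let $F:C\to B$ be linear and let $\varphi,\psi:C\to k$ be morphisms in $\YD$. Then
\[
\ov\varphi*F^\sharp=(\varphi*F)^\sharp,\qquad
F^\sharp*\ov\varphi=(F*\varphi)^\sharp,\qquad
\ov\varphi*\ov\psi=\ov{\varphi*\psi}.
\]
\end{lemma}

\begin{proof}
Composition with the coalgebra map $q$ preserves convolution, so we may compute on $C\times H$. By \eqref{cosmash} and the colinearity $x^{(-1)}\varphi(x^{(0)})=\varphi(x)1$,
\begin{align*}
\big((\varphi\ot\ep)*(F\ot\id)\big)(x\times h)&=\varphi(x_1)F(x_2)\times h,\\
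\big((F\ot\id)*(\varphi\ot\ep)\big)(x\times h)&=F(x_1)\times x_2^{(-1)}\varphi(x_2^{(0)})h=F(x_1)\varphi(x_2)\times h .
\end{align*}
This proves the first two formulae. For the third, take $F=\psi(-)1_B$ in the first and apply $\ep_A$.
\end{proof}

\begin{theorem}[{\cite[Theorem 4.4]{cp}}]\label{main}
Let $(H,B)$ be a Hopf admissible pair, $A=B\times H$, and $\sigma$ a normalized left 2-cocycle on $B$ in $\YD$.
\begin{enumerate}
\itemsep 0pt
\item[(i)] The form $\ov\sigma(b\times h,\,c\times g)=\sigma(b,h\cdot c)\ep(g)$ is a normalized left 2-cocycle on $A$. The algebras ${}_\sigma B\#H$ and ${}_{\ov\sigma}A$ are equal, and this equality determines $\ov\sigma$.
\item[(ii)] If $\sigma$ has a convolution inverse $\sigma^{-1}$ in $\YD$, then $\ov{\sigma^{-1}}$ is the convolution inverse of $\ov\sigma$.
\item[(iii)] Laziness of $\sigma$ implies laziness of $\ov\sigma$.
\item[(iv)] We have $\ov{\sigma*\tau}=\ov\sigma*\ov\tau$ for all lazy 2-cocycles $\sigma,\tau$ in $\YD$, and extension is a group morphism $Z^2_L(B)\to Z^2_L(A)$.
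\item[(v)] For a normalized convolution invertible morphism $\gamma:B\to k$ in $\YD$, the form $\ov\gamma=\gamma\ot\ep$ is normalized and convolution invertible, and $\ov{D^1(\gamma)}=D^1(\ov\gamma)$. It is lazy whenever $\gamma$ is.
\item[(vi)] Extension maps $B^2_L(B)$ into $B^2_L(A)$, and so induces a group morphism $H^2_L(B)\to H^2_L(A)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $\mu=\sigma*m_B$, a morphism in $\YD$. By \eqref{explicit}, $\ov\sigma$ is normalized and $\mu^\sharp$ is the product of ${}_\sigma B\#H$. By Lemma \ref{key}, $\mu^\sharp=\ov\sigma*m_A$, which is the product of ${}_{\ov\sigma}A$. Uniqueness holds because $\ep\circ(\rho*m_A)=\rho$ for every form $\rho$. For $u=a\times h$, $v=b\times g$, $w=c\times l$, formula \eqref{explicit} and the $H$-linearity of $\mu$ give
\begin{equation}\label{two}
\begin{split}
\ov\sigma(\mu^\sharp(u,v),w)&=\sigma\big(\mu(a,h_1\cdot b),\,h_2g\cdot c\big)\ep(l),\\
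\ov\sigma(u,\mu^\sharp(v,w))&=\sigma\big(a,\,\mu(h_1\cdot b,\,h_2g\cdot c)\big)\ep(l).
\end{split}
\end{equation}
These are equal by \eqref{coc}, so $\ov\sigma$ is a left 2-cocycle.

(ii) This follows from the third formula of Lemma \ref{key}, since $\ov\ep=\ep$.

(iii) By Lemma \ref{key},
\[
\ov\sigma*m_A=(\sigma*m_B)^\sharp=(m_B*\sigma)^\sharp=m_A*\ov\sigma .
\]

(iv) The equality is the third formula of Lemma \ref{key}, and (i)--(iii) show that $Z^2_L(B)$ is mapped into $Z^2_L(A)$.

(v) Clearly $\ov\gamma(1)=1$. Invertibility and laziness are (ii) and (iii) with $C=B$ and $\id_B$ in place of $m_B$. By \eqref{explicit} we have $\ov{\gamma^{-1}\circ m_B}=\ov{\gamma^{-1}}\circ m_A$, and also $\ov{\gamma\ot\gamma}=\ov\gamma\ot\ov\gamma$ because $\gamma$ is $H$-linear. Convolving these two equalities gives $\ov{D^1(\gamma)}=D^1(\ov\gamma)$.

(vi) Combine (iv) and (v).
\end{proof}

\begin{remark}\label{converse}
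The proof also shows that the groups attached to $B$ are well defined. Restriction to elements $b\times1$ recovers $F$ from $F^\sharp$ and $\varphi$ from $\ov\varphi$. Hence, by Lemma \ref{key} and by \eqref{two} with $h=g=l=1$, a morphism $\varphi:C\to k$ in $\YD$ is normalized, lazy, or a left 2-cocycle if and only if $\ov\varphi$ is. On the group of convolution invertible morphisms $C\to k$, the map $\varphi\mapsto\ov\varphi$ is an injective group morphism. Thus $Z^2_L(B)$ and $Reg^1_L(B)$ are groups, being the preimages of $Z^2_L(A)$ and $Reg^1_L(A)$. By (v), $D^1$ is a group morphism from $Reg^1_L(B)$ to the centre of $Z^2_L(B)$. Likewise ${}_\sigma B$ is associative, being a subalgebra of ${}_{\ov\sigma}A$. The idea of reading such facts off the biproduct appears in \cite[Remark 4.5]{cp}.
\end{remark}

\section{Lifting projective representations by evaluation}\label{sec3}

Let $H$ be a Hopf algebra and $G=Z^2_L(H)$, with identity $e=\ep\ot\ep$. For $\alpha\in G$, let $H(\alpha)$ be $H$ with the product $m_\alpha=\alpha*m=m*\alpha$, written $h\cdot_\alpha l$. A projective representation afforded by $\alpha$ is in particular an algebra map $T:H(\alpha)\to\End(V)$.

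A {\it central extension} of $H$ consists of a Hopf algebra $E$, a central Hopf subalgebra $K$, and a surjective Hopf algebra map $\pi:E\to H$ with kernel $EK^+$, where $K^+=K\cap\ker\ep$. We say that $T$ {\it lifts} to $E$ if $\gamma*(T\circ\pi)$ is an algebra map for some normalized convolution invertible $\gamma:E\to k$.

We use the same extension as \cite{cp}, which follows Boca \cite{boca}. But we regard it as an algebra of functions on $G$, which makes the auxiliary results of those papers unnecessary. This viewpoint comes from Turaev's Hopf group-coalgebras \cite{tur} and the category of projective representations in \cite{bc}.

\begin{theorem}[{\cite[Theorem 6.7]{cp}}]
Every Hopf algebra $H$ has a central extension to which all projective representations afforded by lazy 2-cocycles lift.
\end{theorem}

\begin{proof}
Let $K=(kG)^0$ be the commutative Hopf algebra of representative functions on $G$, so that $f(\alpha*\beta)=f_1(\alpha)f_2(\beta)$. For $h,l\in H$, the function $s(h,l):\alpha\mapsto\alpha(h,l)$ lies in $K$ by the definition of convolution. So does its antipode $s'(h,l):\alpha\mapsto\alpha^{-1}(h,l)$. Give the tensor product coalgebra $E=K\ot H$ the product
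\[
(f\ot h)(g\ot l)=fg\,s(h_1,l_1)\ot h_2l_2 .
\]
The evaluations $p_\alpha:E\to H(\alpha)$, $f\ot h\mapsto f(\alpha)h$, preserve products and units and separate the elements of $E$. Hence $E$ is an associative algebra in which $K=K\ot1$ is central. Moreover
\begin{equation}\label{ev}
(p_\alpha\ot p_\beta)\circ\Delta=\Delta\circ p_{\alpha*\beta}.
\end{equation}
Laziness of $\beta$ shows that $\Delta:H(\alpha*\beta)\to H(\alpha)\ot H(\beta)$ is an algebra map. The maps $p_\alpha\ot p_\beta$ separate the elements of $E\ot E$, so \eqref{ev} shows that $\Delta_E$ is an algebra map. So is $\ep_E=\ep\circ p_e$. Thus $E$ is a bialgebra, and $\pi=p_e$ is a bialgebra map onto $H$ with kernel $K^+\ot H=EK^+$.

For the antipode, evaluate $m=\alpha^{-1}*m_\alpha$ on $S(h_1)\ot h_2$ and $m=m_\alpha*\alpha^{-1}$ on $h_1\ot S(h_2)$:
\[
\alpha^{-1}(S(h_2),h_3)\,S(h_1)\cdot_\alpha h_4=\ep(h)1=\alpha^{-1}(h_2,S(h_3))\,h_1\cdot_\alpha S(h_4).
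\]
As this holds for all $\alpha$, the map $t:H\to E$, $h\mapsto1\ot h$, has the left convolution inverse $h\mapsto s'(S(h_2),h_3)\ot S(h_1)$ and the right inverse $h\mapsto s'(h_1,S(h_2))\ot S(h_3)$. Since $f\ot h=f\,t(h)$ with $f$ central, $f\ot h\mapsto S(f)\,t^{-1}(h)$ is an antipode of $E$. (It is bijective if $S_H$ is, because the same construction applied to $H^{cop}$ gives $E^{cop}$.) So $E$ is a central extension of $H$.

Finally, let $T$ be afforded by $\alpha$ and put $\gamma=\ep\circ p_\alpha$, a normalized form. By \eqref{ev}, $\gamma$ has inverse $\ep\circ p_{\alpha^{-1}}$, and $\gamma*(T\circ\pi)=T\circ p_\alpha$, which is an algebra map.
\end{proof}

\end{document}
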